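\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ind}{ind}
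\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Primitive $\ast$-regularity of exponential Lie groups:\\
semisimple actions and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
An exponential Lie group $G$ is called primitive $\ast$-regular if
$\ker_{L^1(G)}\pi$ is dense in $\ker_{C^*(G)}\pi$ for every irreducible unitary
representation $\pi$. Ungermann established this property in dimension $\le7$
and left the general case open. We show that it fails for a completely solvable
group of dimension $8$. On the other hand, it holds in every dimension for the
exponential groups $A\ltimes N$ in which an abelian group $A$ acts semisimply on
a nilpotent group $N$, and hence whenever the Lie algebra is algebraic. Without
semisimplicity, density can fail even for a representation whose coadjoint orbit
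is closed.

\section{Introduction}

Let $G$ be an exponential Lie group with Lie algebra $\fg$ and Kirillov map
$\K:\fg^*\to\widehat G$. Following Ungermann \cite{U1}, we call a closed ideal
$I$ of $C^*(G)$ \emph{$L^1(G)$-determined} if $I\cap L^1(G)$ is dense in $I$,
and we call $G$ \emph{primitive $\ast$-regular} if all primitive ideals have
this property. For $I=\ker_{C^*(G)}\pi$ the condition says that for all
$\rho\in\widehat G$
\begin{equation}\label{eq:det}
\ker_{L^1(G)}\pi\subset\ker_{L^1(G)}\rho\quad\Longrightarrow\quad
\ker_{C^*(G)}\pi\subset\ker_{C^*(G)}\rho .
\end{equation}

Boidol \cite{Boi} characterized the groups for which every closed ideal is
$L^1$-determined. Now let $\fn\supset[\fg,\fg]$ be a nilpotent ideal. Ungermann
proved \eqref{eq:det} for $\pi=\K(f)$ when $\fg_f+\fn$ is nilpotent, and when
the $G$-orbit in $\widehat N$ carrying $\pi|N$ is closed
\cite[Propositions 2.12, 2.14, 4.14]{U1}. He treated further examples in
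\cite{U2}. Both papers report the result of his thesis that all exponential
groups of dimension $\le7$ are primitive $\ast$-regular. We know of no later
progress on the question whether this is so in every dimension. We prove three
theorems.

\begin{thm}\label{thm:pos}
Let $G$ be exponential, $\fn\supset[\fg,\fg]$ a nilpotent ideal, and
$f\in\fg^*$. Suppose that $\fg_f+\fn=\fa\oplus\fn$, where $\fa$ is an abelian
subalgebra and $\ad T$ is semisimple on $\fg$ for all $T\in\fa$. Then
$\ker_{C^*(G)}\K(f)$ is $L^1(G)$-determined.

In particular, $G$ is primitive $\ast$-regular if $\fg$ is the semidirect
product of a nilpotent ideal and an abelian subalgebra acting semisimply on it.
\end{thm}

Complex eigenvalues are allowed. The theorem covers all algebraic exponential
Lie algebras, for instance those of the Iwasawa groups $AN$ of all semisimple
Lie groups. The example $B_5$ of \cite{U1} is the Iwasawa group of $SL(3,\R)$.
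The criterion of a nilpotent stabilizer is the case $\fa=0$.

\begin{thm}\label{thm:eight}
There is a completely solvable group $\R^2\ltimes(H_3\times H_3)$ of dimension
$8$ which is not primitive $\ast$-regular. Here $H_3$ is the three-dimensional
Heisenberg group.
\end{thm}

So the general question has a negative answer. The example violates the
hypothesis of Theorem~\ref{thm:pos} only by one Jordan block of size two. Its
dimension is the least possible by the result of Ungermann's thesis, which we do
not reprove and use nowhere else. By \cite[Lemmas 5.1 and 5.5]{U1}, the
codimension of its nilradical and its derived length are minimal too.

One might still hope to extend \cite[Proposition 4.14]{U1} from closed orbits in
$\widehat N$ to closed points of $\widehat G$. This is impossible.

\begin{thm}\label{thm:closed}
There are a completely solvable group $G$ of dimension $14$ and $f\in\fg^*$ with
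closed coadjoint orbit such that the maximal ideal $\ker_{C^*(G)}\K(f)$ is not
$L^1(G)$-determined.
\end{thm}

We do not obtain a necessary and sufficient condition in the non-semisimple
case. The last example suggests that such a condition would have to involve the
rate at which an orbit leaves compact sets.

Several ideas come from earlier work. To prove Theorem~\ref{thm:pos} we subtract
from a function on the stabilizer a function on $N$ which has the same Fourier
transform on a given set. Correcting by a second function, and dyadic
decomposition, occur in \cite{U2} for central Fourier multipliers.
Lemma~\ref{lem:inv} is a quantitative relative of the retract theorems of Howe
\cite{How} and of Lin, Ludwig and Molitor-Braun \cite{LLM}. Lemma~\ref{lem:calc}
is a form of the functional calculus of Dixmier \cite{Dix} and Hulanicki
\cite{Hul}. Lemma~\ref{lem:limit} uses Kirillov's exchange of polarizations. The
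counterexamples exploit the known holomorphic dependence (Lemma~\ref{lem:hol})
behind the failure of $\ast$-regularity and symmetry, compare \cite{Boi,Pog}.

We write $x\cdot f$ for the coadjoint action, $\chi_h(\exp V)=e^{ih(V)}$, and
$\delta_x$ for a point mass. Measures on closed subgroups are regarded as
measures on the group. The letters $C$ and $\kappa$ denote positive constants
which may change from line to line. We use the following facts about exponential
groups.
\begin{itemize}
\item[(K1)] $\K$ induces a homeomorphism $\fg^*/G\to\widehat G$ \cite{LL}, and
$\K(f+\tau)=\K(f)\otimes\chi_\tau$ for $\tau\in[\fg,\fg]^\perp$.
\item[(K2)] If $\fh\supset[\fg,\fg]$ is an ideal, then $\K(f)|H$ is weakly
equivalent to $\{\K(x\cdot f|\fh):x\in G\}$. If $\fh$ is nilpotent, then
$G\cdot f+(\fg_f+\fh)^\perp=G\cdot f$. See
\cite[Lemma 4.1 and the proof of Proposition 2.14]{U1}.
\item[(K3)] If the subalgebra $\fq$ is subordinate to $h$, that is,
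$h([\fq,\fq])=0$, then $\ind_Q^G\chi_h$ is a direct integral of representations
in $\K(h+\fq^\perp)$ \cite{Fuj}.
\end{itemize}

\section{Fourier inversion on a layer}\label{sec:inv}

Let $N$ be a simply connected nilpotent Lie group. Choose a basis
$X_1,\dots,X_n$ of $\fn$ such that the spaces
$\fn_j=\langle X_1,\dots,X_j\rangle$ satisfy $[\fn,\fn_j]\subset\fn_{j-1}$. For
$l\in\fn^*$ put $l_j=l(X_j)$ and $\sigma_l=\K(l)$, and let $\fr_j(l)$ be the
radical of the form $l([\cdot,\cdot])$ on $\fn_j$. The Vergne polarization is
$\fp(l)=\sum_j\fr_j(l)$. It is constant on $P(l)\cdot l=l+\fp(l)^\perp$.

We recall the fine layering of $\fn^*$, compare \cite[Chapter 3]{CG}. Order the
subsets of $\{1,\dots,n\}$ first by decreasing cardinality and then
lexicographically. Let $e_j(l)$ be the first subset $e$ of $\{1,\dots,j\}$ for
which
\[D_e(l)=\det\big(l([X_i,X_k])\big)_{i,k\in e}\]
is non-zero, where $D_\emptyset=1$. Equivalently,
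$e_j(l)=\{i\le j:X_i\notin\fn_{i-1}+\fr_j(l)\}$. A \emph{layer} is a non-empty
set $\Omega$ on which $(e_1(l),\dots,e_n(l))$ has a prescribed value
$(e_1,\dots,e_n)$. A second layer is \emph{lower} than $\Omega$ if its sequence
comes later lexicographically. The union of $\Omega$ and the lower layers is
closed.

Fix $\Omega$ and put
\[D_j=D_{e_j},\qquad d=\Big(1+\sum_jD_j^{-2}\Big)^{-1/2},\]
with $d=0$ where some $D_j$ vanishes. The function $d$ is continuous and
semialgebraic, positive on $\Omega$, and zero on all lower layers. Since $N$
acts unipotently on the flag, the layers are $N$-invariant and $D_j|\Omega$ is
$N$-invariant. Note that $D_j(l)$ depends only on $l|\fn_{j-1}$. Polynomials in
$l$ and the $1/D_j(l)$ will be called \emph{regular}.

Let $I=\{j:|e_j|>|e_{j-1}|\}$, where $e_0=\emptyset$, and let $J$ be its
complement. For $j\in J$ let $Y_j(l)\in X_j+\langle X_i:i\in e_{j-1}\rangle$ be
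defined by $l([Y_j(l),X_k])=0$ for $k\in e_{j-1}$. By Cramer's rule $Y_j$ is a
regular function of $l|\fn_{j-1}$. For $l\in\Omega$ we have $Y_j(l)\in\fr_j(l)$,
and these vectors form a basis of $\fp(l)$. Put
\[U=\{l\in\fn^*:d(l)>0,\ l_i=0\text{ for }i\in I\},\qquad
\Lambda=U\cap\Omega .\]
For $l\in\Omega$ the set $P(l)\cdot l$ meets $\Lambda$ exactly once.

Products of exponentials are taken in decreasing order of the indices. The map
$s(u)=\prod_{i\in I}\exp(u_iX_i)$ identifies $\R^I$ with $N/P(l)$ for
$l\in\Omega$. Define
\[Ra(l,x)=\int_{P(l)}a(xz)\chi_l(z)\,dz,\]
with Haar measure normalized on $\Omega$ so that the quotient measure is $du$.
Realize $\sigma_l$ on functions with $\psi(xz)=\chi_l(z)^{-1}\psi(x)$. Then
\begin{equation}\label{eq:row}
(\sigma_l(a^*)\psi)(1)=\langle\psi,Ra(l,\cdot)\rangle_{L^2(N/P(l))} .
\end{equation}
Evaluating at $y\in N$ instead of the identity amounts to replacing $l$ by
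$y\cdot l$. Thus $\sigma_l(a)=0$ if and only if $Ra$ vanishes over $N\cdot l$.

Let $\cS_k(N)$ be the space of $C^k$-functions for which
$\|a\|_k=\max_{|\alpha|\le k}\sup(1+|x|)^k|\partial^\alpha a(x)|$ is finite, in
exponential coordinates. For $C^k$-functions on $U\times\R^I$ put
\[\|K\|_{k,r}=\max_{|\alpha|\le k}\ \sup_{l,u}\ d(l)^r(1+|l|+|u|)^k
|\partial^\alpha K(l,u)| .\]

\begin{lem}\label{lem:inv}
For every $k$ there are $k'$ and $r$ with the following properties.
\begin{itemize}
\item[(i)] For $a\in\cS_{k'}(N)$ the function $Ra(l,s(u))$ on
$\Lambda\times\R^I$ has an extension $K$ to $U\times\R^I$, linear in $a$, with
$\|K\|_{k,r}\le C\|a\|_{k'}$.
\item[(ii)] If $\|K\|_{k',-k'}<\infty$, there is $a\in\cS_k(N)$ with
$\|a\|_k\le C\|K\|_{k',-k'}$ such that $Ra(l,s(u))=K(l,u)$ for $l\in\Lambda$,
and $\sigma_l(a)=0$ for all $l$ in lower layers.
\end{itemize}
\end{lem}

\begin{proof}
We factor $R$ into partial Fourier transforms. Define $d_j$ and
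$\Lambda_j\subset U_j\subset\fn_j^*$ like $d$, $\Lambda$, $U$, using only
$e_1,\dots,e_j$. Then $d_j\le d_{j-1}$. Put $E_j=I\cup\{j+1,\dots,n\}$ and
$s_j(u)=\prod_{i\in E_j}\exp(u_iX_i)$. For $l\in\Lambda_j$ let $P_j(l)$ be the
group with Lie algebra $\langle Y_i(l):i\in J,\ i\le j\rangle$, and define $R_j$
like $R$ with $P_j(l)$ in place of $P(l)$. Thus $R_0a=a$ and $R_n=R$.

We define maps $\mathcal T_j$ from functions on $U_{j-1}\times\R^{E_{j-1}}$ to
functions on $U_j\times\R^{E_j}$. Put $U'=\{l'\in U_{j-1}:D_j(l')\ne0\}$. If
$j\in I$, then $U_j=U'$, and $\mathcal T_j$ is restriction. If $j\in J$, then
$U_j=U'\times\R$. For $l'\in U'$ write
\[s_j(u)\exp(yY_j(l'))=s_{j-1}(v)\prod_{i\in J,\,i<j}\exp(z_iY_i(l')).\]
Here $v$ and $z$ are polynomials in $(u,y)$ with regular coefficients. The map
$(u,y)\mapsto v$ is unipotent triangular, so its inverse is of the same kind.
For $l=(l',l_j)$ put
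\[\mathcal T_jK(l,u)=\int_\R K(l',v)\,e^{-i\sum z_il(Y_i)}\,e^{iy\,l(Y_j)}\,dy .\]
In both cases $\mathcal T_j$ carries $R_{j-1}a(\cdot,s_{j-1}(\cdot))$ on
$\Lambda_{j-1}$ to $R_ja(\cdot,s_j(\cdot))$ on $\Lambda_j$.

Now $l(Y_j)-l_j$ is a regular function of $l'$. So after the restriction to
$U'$, the map $\mathcal T_j$ is composed of invertible triangular substitutions
with regular coefficients, multiplication by $e^{i\varphi}$ with $\varphi$ real,
polynomial in $(u,y)$ and regular in $l'$, and a partial Fourier transform. For
each of these operations and for its inverse, a given norm $\|\cdot\|_{k,r}$ of
the result is controlled by a norm of higher order of the argument, at the cost
of a fixed power of $d_j$. This proves (i).

For (ii) put $K_n=K$. Given $K_j$, solve $\mathcal T_jK_{j-1}=K_j$ over $U'$ and
extend $K_{j-1}$ by zero to $U_{j-1}$. If $k'$ is large, then $K_{j-1}$ and its
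derivatives vanish to high order as $D_j\to0$, so the extension is as smooth as
we need. Define $a$ by $a\circ s_0=K_0$. Then $\|a\|_k\le C\|K\|_{k',-k'}$, and
$R_ja(l,s_j(u))=K_j(l,u)$ on $\Lambda_j$ for every $j$.

Let $l$ lie in a lower layer, and let $j$ be the first index with
$e_j(l)\ne e_j$. Some $P_{j-1}(l)$-conjugate of $l$ restricts to a point
$l'\in\Lambda_{j-1}$, and $D_j(l')=0$. Hence $R_{j-1}a(l',\cdot)=0$. The
functionals $l$ and $l'$ define the same subgroup $P_{j-1}\subset P(l)$ and the
same character of it, so $Ra(l,\cdot)=0$. This holds throughout the layer of
$l$, whence $\sigma_l(a)=0$.
\end{proof}

Let $\omega$ be the word length on $N$ for a compact symmetric neighbourhood of
the identity, and put $\|a\|_{(m)}=\int(1+\omega)^m|a|$. Each of $1+\omega(x)$
and $1+|x|$ is bounded by a constant times a power of the other. Fix
$\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[-1,1]$.

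\begin{lem}\label{lem:calc}
For every $m$ there is $k$ with the following property. If
$\gamma=\gamma^*\in\cS_k(N)$, $\varepsilon>0$, and $p\ge1$ is an integer, there
is $c\in L^1(N)$ such that
\[\sigma(c)=\sigma(\gamma)^p\,\eta(\sigma(\gamma)/\varepsilon),\qquad
\|c\|_{(m)}\le C_p\,\varepsilon^p(1+\|\gamma\|_k/\varepsilon)^k\]
for all unitary representations $\sigma$ of $N$.
\end{lem}

\begin{proof}
Let $L$ be left convolution by $\gamma$ on $L^2(N)$. Since
$|\omega(x)-\omega(y^{-1}x)|\le\omega(y)$, the $j$-fold commutator of $L$ with
multiplication by $\omega$ has norm at most $\|\gamma\|_{(j)}$. By Duhamel's
formula, the $j$-fold commutator of $e^{itL}$ with $\omega$ has norm at most
$C(1+|t|\,\|\gamma\|_{(j)})^j$. (To justify this, replace $\omega$ by its
bounded truncations.) Choose $j$ with $(1+\omega)^{m-j}\in L^2(N)$. For large
$k>j$ we obtain
\[\|e^{it\gamma}*\gamma\|_{(m)}\le C\|(1+\omega)^je^{itL}\gamma\|_2
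\le C\|\gamma\|_k(1+|t|\,\|\gamma\|_k)^j .\]
Write $x^{p-1}\eta(x)=\int\phi(t)e^{itx}dt$ with a Schwartz function $\phi$, and
take $c=\varepsilon^{p-1}\int\phi(t)\,e^{it\gamma/\varepsilon}*\gamma\,dt$.
\end{proof}

\section{Centered functionals and their limits}\label{sec:cent}

In this and the next two sections $M=A\ltimes N$ is exponential, $\fn$ is
nilpotent, and $\fa$ is abelian and acts semisimply on $\fn$. We choose the
basis of $\fn$ by refining the central series, so that it falls into consecutive
\emph{blocks} of size one or two. Each block spans an irreducible $\fa$-module
which is central in $\fn$ modulo the preceding blocks. Let
$\lambda_1,\dots,\lambda_n:\fa\to\mathbb C$ be the corresponding roots, extended
by zero on $\fn$. No root takes a non-zero purely imaginary value. Let $\cL$ be
the finite set of intersections of kernels of roots in $\fa$, including $\fa$
itself.

\begin{defn}
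Let $\fb$ be a subspace of $\fa$. A functional $h\in\fm^*$ is
\emph{$\fb$-centered} if some $N$-conjugate of $h$ vanishes on $\fb+[\fb,\fn]$.
For $\fb=\fa$ we simply say \emph{centered}.
\end{defn}

The set of $\fb$-centered functionals is $M$-invariant. The $M$-orbit of a
centered functional is an $N$-orbit. For a layer $\Omega$ let $\Omega^A$ be the
set of $l\in\Omega$ whose $N$-orbit is $A$-stable.

\begin{lem}\label{lem:param}
Suppose that $\Omega^A\ne\emptyset$. Then $I$ is a union of blocks, and
$\Omega^A$ is closed in $\Omega$. There is a regular map $x:\Omega\to N$ such
that the following holds for $l\in\Omega^A$.
\begin{itemize}
\item[(i)] $w(l)=x(l)^{-1}\cdot l$ is fixed by $A$, and
$h(l)=x(l)\cdot(0,w(l))\in\fm^*=\fa^*\oplus\fn^*$ is the only centered extension
of $l$.
\item[(ii)] $\fq(l)=\Ad(x(l))\fa\oplus\fp(l)$ is a polarization at $h(l)$ with
$h(l)+\fq(l)^\perp=P(l)\cdot h(l)$, and $\fq(y\cdot l)=\Ad(y)\fq(l)$ for
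$y\in N$.
\end{itemize}
In particular $\pi_l=\K(h(l))=\ind_{Q(l)}^M\chi_{h(l)}$ extends $\sigma_l$.
\end{lem}

\begin{proof}
The coordinates $(l_i)_{i\in e_n}$ map each $N$-orbit in $\Omega$
diffeomorphically onto $\R^{e_n}$ \cite[Section 3.1]{CG}. Let $w(l)$ be the
point of $N\cdot l$ where they vanish. For $i\in e_n$ define
$V_i(l)\in\langle X_k:k\in e_n\rangle$ by $l([V_i(l),X_k])=\delta_{ik}$ for
$k\in e_n$. Then $l([V_i(l),\fn_{i-1}])=0$, so $\exp(l_iV_i(l))$ fixes
$l|\fn_{i-1}$ and changes $l_i$ to $0$. Applying these elements successively for
increasing $i$ moves $l$ to $w(l)$. As $D_n$ is invariant, this gives a regular
map $x$.

Let $l\in\Omega^A$ and consider a block $\fn_j/\fn_{j'}$. The images of
$\fr_n(l)\cap\fn_j$ and of $\fr_j(l)$ in it are constant on $N\cdot l$. So they
are $A$-invariant, and each is zero or everything. The first image shows that
$e_n$ is a union of blocks, and therefore $A$ fixes $w=w(l)$. This condition
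characterizes $\Omega^A$, which is thus closed in $\Omega$.

If the second image is everything, the block lies in $J$. If it is zero, then
$\fr_j(w)\subset\fr_{j'}(w)$. For a block of size two this inclusion is strict:
$A$ acts with determinant $1$ on the symplectic spaces $\fn_j/\fr_j(w)$ and
$\fn_{j'}/\fr_{j'}(w)$, but not on the block. So the rank grows by $4$, and the
block lies in $I$. It follows that $\fp(w)$ is the sum of the $\fr_j(w)$ over
the ends $j$ of the blocks, and hence is $A$-invariant. The stabilizer of
$(0,w)$ in $\fm$ is $\fa\oplus\fr_n(w)$. Now (ii) follows at $w$, and then by
conjugation.

The orbit $N\cdot(0,w)$ restricts diffeomorphically onto $N\cdot w$. The
$A$-fixed points of $N\cdot w$ form a linear subspace in the coordinates
$(l_i)_{i\in e_n}$. Over these points the function $h\mapsto h(T)$, $T\in\fa$,
has differential $V\mapsto h([T,V])=0$ along the orbit. Hence it vanishes over
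all of them, which proves the uniqueness in (i).
\end{proof}

The next lemma is the point where semisimplicity is essential. Limits of
centered functionals fill out whole affine subspaces in the direction of
$\fa^*$.

\begin{lem}\label{lem:limit}
Let $F$ be the closure of an $N$-invariant set of centered functionals. For each
$h\in F$ there is $\fb\in\cL$ such that $h$ is $\fb$-centered and
$h+(\fb+\fn)^\perp\subset F$.
\end{lem}

\begin{proof}
The set $F$ is $M$-invariant, and we may replace $h$ by an $N$-conjugate at any
time. Call a subalgebra $\fq=\fb\oplus\fp$, with $\fb\in\cL$ and
$\fp\subset\fn$, \emph{admissible} for $h$ if it is subordinate to $h$,
$h(\fb)=0$, and $h+\fq^\perp\subset F$.

\emph{Step 1: existence.} Let $h=\lim h_k$ with $h_k$ in the given set.
Lemma~\ref{lem:param} provides subalgebras $\fq_k=\Ad(x_k)\fa\oplus\fp_k$
subordinate to $h_k$, with $h_k(\Ad(x_k)\fa)=0$ and $h_k+\fq_k^\perp\subset F$.
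We may assume that $\fq_k\to\fq$ in a Grassmannian. Then $\fq$ is subordinate to
$h$, and $h+\fq^\perp\subset F$. Let $\fb$ be the projection of $\fq$ to $\fa$.
Choose $T\in\fb$ such that every root vanishing at $T$ vanishes on $\fb$, and
let $\tilde\fb\in\cL$ be the common kernel of these roots. Then $\tilde\fb$
contains $\fb$ and is central in the centralizer $\fz$ of $T$ in $\fm$.

Any $S\in\fm$ whose $\fa$-component is close to $T$ can be conjugated into $\fz$
by an element of $N$ depending continuously on $S$. Indeed, one removes its
components in the blocks with $\lambda_i(T)\ne0$ successively, starting from the
top. Choose $S_k\in\fq_k$ converging to an element of $\fq\cap(T+\fn)$. After
conjugation by a convergent sequence in $N$ we may assume $S_k\in\fz$. Apply the
same elimination inside $\fq_k$. After multiplying $x_k$ on the left by an
element of $P_k$, which preserves the properties above, we also have
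$S_k\in\Ad(x_k)\fz$.

For large $k$, both $\fz$ and $\Ad(x_k)\fz$ equal the sum of the generalized
eigenspaces of $\ad S_k$ for the eigenvalues near $0$. So $x_k$ normalizes
$\fz$. The normalizer of $\fz$ in $N$ is $\exp(\fz\cap\fn)$, because it is
connected and $\ad T$ is invertible on $\fm/\fz$. Hence $x_k$ centralizes
$\tilde\fb$, and so $\tilde\fb\subset\fq_k$ and $h_k(\tilde\fb)=0$. In the limit
we get $\fb=\tilde\fb\subset\fq$ and $h(\fb)=0$. Thus $\fq$ is admissible.

\emph{Step 2: passage to a polarization.} Among the subalgebras admissible for
conjugates of $h$, choose one with minimal $\fb$. Take a chain
$0=\fk_0\subset\fk_1\subset\dots\subset\fn$ of $\fb$-invariant ideals with
$[\fn,\fk_{i+1}]\subset\fk_i$ and irreducible quotients. Let $\fv_i(h)$ be the
sum of the radicals of $h([\cdot,\cdot])$ on $\fk_1,\dots,\fk_i$. We arrange by
induction on $i$ that $\fp\cap\fk_i=\fv_i(h)$ and that this space is maximal
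isotropic in $\fk_i$.

Assume this for $i$. Put $\fp_0=\fp\cap\fk_i$, an ideal of $\fq$, and
\[\fp_1=\{Y\in\fk_{i+1}:h([Y,\fp_0])=0\},\qquad
\fs=\{Y\in\fk_{i+1}:h([Y,\fk_i])=0\}.\]
Maximal isotropy gives $\fp_1\cap\fk_i=\fp_0$ and $\fp_1=\fp_0+\fs$. Since $\fs$
stabilizes $h|\fk_i$, it normalizes $\fv_i(h)=\fp_0$. The Jacobi identity now
yields $[\fq,\fp_1]\subset\fp_1$ and $[\fp+\fp_1,\fp_1]\subset\fp_0$. Write
$\fp_1=\fp_0\oplus E$, where the $\fb$-module $E$ is zero or isomorphic to
$\fk_{i+1}/\fk_i$. If $\dim E=2$, then $\fb$ acts non-trivially on
$\bigwedge^2E$, so $[E,E]\subset[\fb,\fp_0]\subset\ker h$. Thus $\fp_1$ is
isotropic in all cases, and therefore maximal isotropic in $\fk_{i+1}$. It
contains the radical of $\fk_{i+1}$, and if $E\ne0$, then $\fs$ lies in this
radical. Hence $\fp_1=\fv_{i+1}(h)$.

Define $\theta:\fq\to E^*$ by $\theta(V)(Y)=h([V,Y])$. Its kernel is the
stabilizer of $h|\fp_1$ in $\fq$. The restriction $\theta|\fp$ is
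$\fb$-equivariant, hence zero or surjective. If it is surjective, we use
$(\exp V\cdot h)|E=h|E-\theta(V)$ for $V\in\fp$ to achieve $h|E=0$. This changes
neither $h+\fq^\perp$ nor $\fp_0$ and $\fp_1$, and it gives $\theta(\fb)=0$. In
either case $\ker\theta=\fb'\oplus(\fp\cap\ker\theta)$, where $\fb'$ is $\fb$ or
its intersection with the kernel of a root.

The subalgebra $\fq'=\ker\theta+\fp_1$ is subordinate to $h$. If
$h'\in h+\fq'^\perp$, then
\[(\exp Y\cdot h')(V)=h'(V)+\theta(V)(Y)\qquad(Y\in E,\ V\in\fq).\]
Since $h-h'$ vanishes on $\ker\theta$, a suitable $Y$ moves $h'$ into
$h+\fq^\perp\subset F$. So $\fq'$ is admissible, and $\fb'=\fb$ by minimality.
By isotropy $\fq'\cap\fk_{i+1}=\fp_1$, which completes the induction.

\emph{Step 3.} Now $\fp$ is a $\fb$-invariant polarization at $h|\fn$, and
$h([\fb,\fp])=0$. By semisimplicity, $h|\fp$ extends to some $l\in\fn^*$
vanishing on $[\fb,\fn]$. We have $l=y\cdot h|\fn$ for some $y\in P$, and
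$y\cdot h\in h+\fq^\perp$ vanishes on $\fb$. So $h$ is $\fb$-centered. Finally,
$(\fb+\fn)^\perp\subset\fq^\perp$.
\end{proof}

\section{Decay at the boundary of a layer}

Let $\cS_k(M)$ consist of the $C^k$-functions $\beta(ty)$, $t\in A$, $y\in N$,
which have compact support in $t$ and whose derivatives of order $\le k$ are
$O((1+|y|)^{-k})$. Fix a layer $\Omega$ and a non-empty, $N$-invariant,
semialgebraic set $W\subset\Omega^A$ which is closed in $\Omega$. Put
\[\Gamma_W=\{h(l):l\in W\},\qquad
\partial\Gamma_W=\overline{\Gamma_W}\setminus\Gamma_W .\]
Both sets are $M$-invariant. As $h(\cdot)$ is continuous, $\partial\Gamma_W$
consists of the points of $\overline{\Gamma_W}$ over lower layers, that is,
those with $d(h):=d(h|\fn)=0$.

\begin{lem}\label{lem:decay}
Let $k$ be sufficiently large, and let $\beta=\beta^*\in\cS_k(M)$ satisfy
$\K(h)(\beta)=0$ for all $h\in\partial\Gamma_W$. Then
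$\|\pi_l(\beta)\|\le Cd(l)^\kappa$ for $l\in W$.
\end{lem}

\begin{proof}
Fix a Euclidean structure on $\fm$, and identify subspaces with their orthogonal
projections. Let $Z$ be the closure of $\{(\fq(l),h(l)):l\in W\}$, and let
$Z_0=\{(\fq,h)\in Z:d(h)=0\}$. These sets are semialgebraic. For
$(\fq,h)\in Z_0$ we have $h+\fq^\perp\subset\partial\Gamma_W$, since $d$ is
constant on each of the approximating sets $h(l)+\fq(l)^\perp\subset\Gamma_W$.
By (K3), $\ind_Q^M\chi_h$ then annihilates $\beta$.

For $(\fq,h)\in Z$ and $V\in\fq$, the eigenvalues of $\ad V$ on $\fm/\fq$ are
the $\lambda_i(V)$, $i\in I$. Those on $\fq$ are the $\lambda_i(V)$, $i\in J$,
and zeros. This is clear for $\fq(l)$ and passes to limits. Put
\[\Delta(\exp V)=e^{\sum_{i\in I}\lambda_i(V)},\qquad
j(V)=\prod_{i\in J}\frac{1-e^{-\lambda_i(V)}}{\lambda_i(V)} .\]
Then $\Delta$ is a positive character of $M$, and $j(V)dV$ is a Haar measure on
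$Q$. There is a measure $d\dot x$ on $M/Q$ with
$\int_M\varphi\Delta=\int_{M/Q}\int_Q\varphi(xz)\,dz\,d\dot x$. The
representation $\pi=\ind_Q^M\chi_h$ acts by
$\pi(x)\psi=\Delta(x)^{-1/2}\psi(x^{-1}\cdot)$ on functions with
$\psi(xz)=\chi_h(z)^{-1}\psi(x)$ for $z\in Q$. Since $\beta=\beta^*$, we have
$(\pi(\beta)\psi)(1)=\int_{M/Q}\overline\Phi\,\psi\,d\dot x$, where
\[\Phi(\fq,h,x)=\int_{\fq}(\beta\Delta^{-1/2})(x\exp V)\,j(V)\,e^{ih(V)}\,dV .\]
In particular $\Phi=0$ over $Z_0$.

Let $x=ty$ with $t$ in a fixed compact set. The map $\exp:\fm\to A\times N$ and
its inverse are polynomial in the $\fn$-variable, with coefficients smooth in
the $\fa$-variable. So for large $k$ the function
$V\mapsto(\beta\Delta^{-1/2})(x\exp V)j(V)$ on $\fm$ and its first derivatives
are bounded by $C(1+|y|)^C(1+|V|)^{-\dim\fm-2}$. Integration by parts gives
\[|\Phi|\le C(1+|y|)^C(1+\|h|\fq\|)^{-1},\]
where $\|h|\fq\|$ is the norm of the restriction. Rotating one subspace into
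another, we also see that
\[|\Phi|\le C(1+|y|)^C(1+|h|)\,\varrho(\fq,h),\qquad
\varrho=\min\{1,\operatorname{dist}(\cdot,Z_0)\},\]
with $\varrho=1$ if $Z_0$ is empty. The functions $\varrho$ and $d$ are
continuous and semialgebraic on the closed semialgebraic set $Z$, and $\varrho$
vanishes where $d$ does. The \L ojasiewicz inequality
\cite[Theorem 2.6.6 and Proposition 2.6.2]{BCR} therefore gives
$\varrho\le C(1+|h|)^Cd(h)^\kappa$.

Let $l\in W$. Moving $l$ within $P(l)\cdot l$ changes neither $\Phi$ nor $d$, so
we may assume $|h(l)|=\|h(l)|\fq(l)\|$. A weighted geometric mean of the two
estimates then yields
\begin{equation}\label{eq:Phi}
|\Phi(\fq(l),h(l),ty)|\le C(1+|y|)^Cd(l)^\kappa .
\end{equation}

Put $b(l)=\int_{M/Q(l)}|\Phi|\,d\dot x$. For $r\ge1$ let $M_r$ be the set of all
$ty$ with $|y|\le r$ and $t$ in the projection of the support of $\beta$. Let
$B$ be the exponential of the unit ball of $\fm$. The Haar measure of $Q\cap B$
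is bounded below uniformly in $\fq$. So the part of $b(l)$ coming from $M_rQ/Q$
is at most $C\int_{M_rB}|\Phi|\Delta\le Cr^Cd(l)^\kappa$ by \eqref{eq:Phi}. The
rest is at most $\int_{M\setminus M_r}|\beta|\Delta^{1/2}\le C/r$. Taking for
$r$ a small power of $1/d(l)$, we get $b(l)\le Cd(l)^\kappa$.

The row integrals of the hermitian kernel of $\pi_l(\beta)$ are the numbers
$b(y\cdot l)$, $y\in N$. Since $d$ is $N$-invariant on $\Omega$, Schur's test
finishes the proof.
\end{proof}

On $W$ we can now replace a high power of $\beta$ by a function on $N$.

\begin{prop}\label{prop:corr}
For every $m$ there is $k$ with the following property. Let
$\beta=\beta^*\in\cS_k(M)$ satisfy $\K(h)(\beta)=0$ for all
$h\in\partial\Gamma_W$. Then there are an integer $p\ge1$ and $c\in L^1(N)$ with
$\|c\|_{(m)}<\infty$ such that
\[\sigma_l(c)=\pi_l(\beta)^p\ \text{ for }l\in W,\qquad
\sigma_l(c)=0\ \text{ for $l$ in lower layers}.\]
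\end{prop}

\begin{proof}
Write $\beta=\int_A\delta_t*\beta_t\,dt$ with $\beta_t(y)=\beta(ty)$. For
$l\in W$, realize $\pi_l$ on $L^2(N/P(l))$. By \eqref{eq:row},
\[(\pi_l(\beta)\psi)(1)=\langle\psi,K(l,\cdot)\rangle,\qquad
K(l,\cdot)=\int_A\pi_l(t)R\beta_t(l,\cdot)\,dt .\]
The element $t_l=x(l)\,t\,x(l)^{-1}$ lies in $Q(l)$, and $\chi_{h(l)}(t_l)=1$.
Hence
\[(\pi_l(t)\psi)(s(u))=\Delta(t)^{-1/2}\psi(t^{-1}s(u)t_l).\]
Write $t^{-1}s(u)t_l=s(v)\prod_{i\in J}\exp(z_iY_i(l))$. Here $v$ and $z$ are
polynomial in $u$, with coefficients regular in $l$ and smooth in $t$. As $I$ is
a union of blocks, $u\mapsto v$ is block triangular with the invertible diagonal
blocks of $\Ad(t^{-1})$. These formulas make sense for all $l\in U$. Together
with Lemma~\ref{lem:inv}(i) they show the following. Given $k_1$, if $k$ is
large, then $K$ extends from $(\Lambda\cap W)\times\R^I$ to $U\times\R^I$ with
$\|K\|_{k_1,r}<\infty$ for some $r$.

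Let $p\ge1$. Choose $\vartheta\in C_c^\infty((\frac12,2))$ with
$0\le\vartheta\le1$ and $\sum_{\nu\ge0}\vartheta(2^\nu t)^p=1$ for $0<t\le1$.
Put $\vartheta_\nu=\vartheta(2^\nu d)$. Let $k_0$ be the index which
Lemma~\ref{lem:calc} assigns to $m$. Derivatives of $d$ grow at most
polynomially in $|l|$ and $1/d$. So if $k_1$ is large, Lemma~\ref{lem:inv}(ii)
applied to $\vartheta_\nu K$ gives functions $\gamma_\nu$, annihilated by the
lower layers, with
\[\|\gamma_\nu\|_{k_0}\le C_p2^{C_0\nu},\qquad
\sigma_l(\gamma_\nu^*)=\vartheta_\nu(l)\pi_l(\beta)\quad(l\in W).\]
The second relation follows from \eqref{eq:row}, because $W$ and
$\vartheta_\nu|\Omega$ are $N$-invariant and every $P(l)\cdot l$ meets
$\Lambda$. Neither $k$ nor the exponent $C_0$ depends on $p$. Replacing
$\gamma_\nu$ by $(\gamma_\nu+\gamma_\nu^*)/2$, we may assume that it is
self-adjoint.

By Lemma~\ref{lem:decay} we have
$\|\sigma_l(\gamma_\nu)\|\le\varepsilon_\nu:=C2^{-\kappa\nu}$ on $W$, with
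$\kappa$ independent of $p$. Apply Lemma~\ref{lem:calc} to $\gamma_\nu$ and
$\varepsilon_\nu$. The resulting functions $c_\nu$ are annihilated by the lower
layers and satisfy
\[\sigma_l(c_\nu)=\vartheta_\nu(l)^p\pi_l(\beta)^p\quad(l\in W),\qquad
\|c_\nu\|_{(m)}\le C_p2^{-\nu(\kappa p-k_0(C_0+\kappa))}.\]
For large $p$ the series $c=\sum c_\nu$ converges and has the required
properties.
\end{proof}

\section{Semisimple actions}

Let $\cM_m(M)$ consist of the complex measures $\mu$ on $M$ which have compact
support modulo $N$ and satisfy $\int(1+\omega(y))^md|\mu|(ty)<\infty$. This is a
$\ast$-algebra. For every $k$ there is $m$ with
$C_c^\infty(M)*\cM_m(M)\subset\cS_k(M)$, and for every $m$ there is $k$ with
$\cS_k(M)\subset\cM_m(M)$.

\begin{thm}\label{thm:sep}
Let $\Gamma\subset\fm^*$ be any $N$-invariant set of centered functionals, and
let $g\in\fm^*\setminus\overline\Gamma$. For every $m$ there is
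$\mu\in\cM_m(M)$ with $\K(g)(\mu)\ne0$ and $\K(h)(\mu)=0$ for all $h\in\Gamma$.
\end{thm}

\begin{proof}
We use induction on $\dim\fa$. Put $\rho=\K(g)$. Call a subset of $\fm^*$
\emph{separated} if the conclusion holds for it in place of $\Gamma$. Finite
unions of separated sets are separated: if $\rho(\mu_1)$ and $\rho(\mu_2)$ are
non-zero, then by irreducibility so is $\rho(\mu_1*\delta_x*\mu_2)$ for some
$x\in M$.

Choose an open ball around $g$ which misses $\Gamma$. Enlarge $\Gamma$ to the
set of all centered functionals whose orbit misses this ball. Now $\Gamma$ is
semialgebraic, its closure $F$ does not contain $g$, and every centered element
of $F$ lies in $\Gamma$. By Lemma~\ref{lem:limit}, $F$ is the union of $\Gamma$
and the $M$-invariant sets
\[F_\fb=\{h:\ h\text{ is $\fb$-centered},\ h+(\fb+\fn)^\perp\subset F\},
\qquad\fb\in\cL,\ \fb\ne\fa .\]
The restriction of $F_\fb$ to $\fb\ltimes\fn$ consists of centered functionals,
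and its closure does not contain the restriction of $g$. By the induction
hypothesis and (K2), each $F_\fb$ is separated.

For a layer $\Omega$ put $W=\{l\in\Omega^A:h(l)\in\Gamma\}$. This set is
semialgebraic, $N$-invariant and closed in $\Omega$, and $\Gamma$ is the union
of the sets $\Gamma_W$. We show that each non-empty $\Gamma_W$ is separated, by
a second induction which starts from the lowest layer.

The set $\partial\Gamma_W$ lies in the union of the $F_\fb$ and the parts of
$\Gamma$ over lower layers, so it is separated. Take a corresponding measure
$\mu$ with sufficiently many moments, and $\varphi\in C_c^\infty(M)$ with
$\rho(\varphi*\mu)\ne0$. Proposition~\ref{prop:corr} applies to
$\beta=(\varphi*\mu)*(\varphi*\mu)^*$. It gives a measure
$\mu'=\beta^p-c\in\cM_m(M)$ which is annihilated by $\K(\Gamma_W)$, and
$\rho(\beta)^p\ne0$. Put $g'=g|\fn$.

\emph{Case 1: $N\cdot g'$ is not $A$-stable.} Then $(\fm_g+\fn)^\perp\ne0$, and
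$\rho\otimes\chi_\tau\cong\rho$ for all $\tau$ in this space by (K1) and (K2).
If $\rho(\mu')=0$, then $(\rho\otimes\chi_\tau)(\beta^p)=\rho(c)$ for all these
$\tau$, because $c$ lives on $N$. By the Riemann--Lebesgue lemma the left side
tends weakly to $0$ as $\tau\to\infty$. Hence $\rho(\beta^p)=\rho(c)=0$, a
contradiction.

In the remaining cases $N\cdot g'$ is $A$-stable. Then $g=h(g')+\tau$ with
$\tau\in\fa^*$, so $\rho=\pi_{g'}\otimes\chi_\tau$ and $\rho|N=\sigma_{g'}$. Let
$\Omega_g$ be the layer of $g'$.

\emph{Case 2: $\Omega_g$ is lower than $\Omega$.} Then $\rho(c)=0$, and so
$\rho(\mu')\ne0$.

\emph{Case 3: $\Omega$ is lower than $\Omega_g$, or $\Omega=\Omega_g$ and
$g'\notin W$.} Apply Lemma~\ref{lem:inv}(ii) to the layer $\Omega_g$ and a test
function $K$ which does not vanish over the point of $\Lambda$ in
$P(g')\cdot g'$. If $\Omega=\Omega_g$, choose $K$ to vanish over
$\Lambda\cap W$. We get a function $a$ on $N$ with $\sigma_{g'}(a)\ne0$ and
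$\sigma_l(a)=0$ on $W$. Use $a$ in place of $\mu'$.

\emph{Case 4: $g'\in W$.} Then $\tau\ne0$, since $g\notin\Gamma$. Here we choose
$\beta$ differently. By Lemma~\ref{lem:inv}(ii) there is a function $a$ on $N$,
as regular as we wish, which is annihilated by the lower layers and has
$\sigma_{g'}(a)\ne0$. The continuous function
\[t\longmapsto(\chi_\tau(t)-1)\,\sigma_{g'}(a)^*\pi_{g'}(t)\sigma_{g'}(a)\]
on $A$ is not identically zero. The positive definite functions in
$C_c^\infty(A)$ span a dense subspace of $L^1(A)$. So there is such a function
$\gamma$ for which $\beta=a^**\gamma*a$ satisfies
$\rho(\beta)\ne\pi_{g'}(\beta)$. By (K2), Proposition~\ref{prop:corr} applies to
this $\beta$. We obtain
\[\rho(\beta^p-c)=\rho(\beta)^p-\pi_{g'}(\beta)^p\ne0,\]
because distinct positive operators have distinct $p$-th powers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Put $\fm=\fg_f+\fn=\fa\ltimes\fn$. The orbit $N\cdot(f|\fn)$ is $M$-stable, so
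by Lemma~\ref{lem:param} we may assume $f([\fa,\fn])=0$. Multiplication by a
character of $G/N$ is an automorphism of $L^1(G)$ and of $C^*(G)$, so we may
also assume $f(\fa)=0$. Since $\fa$ acts semisimply, $\fg$ is the sum of $\fn$
and the centralizer of $\fa$. This centralizer preserves $\fa+[\fa,\fn]$. Hence
$\Gamma=(G\cdot f)|\fm$ consists of centered functionals.

Let $g\in\fg^*$ and suppose that
$\ker_{C^*(G)}\K(f)\not\subset\ker_{C^*(G)}\K(g)$. By (K1) we have
$g\notin\overline{G\cdot f}$, and by (K2) this gives
$g|\fm\notin\overline\Gamma$. Theorem~\ref{thm:sep} and (K2) provide a finite
measure $\mu$ on $M$ with $\K(f)(\mu)=0$ and $\K(g)(\mu)\ne0$. For suitable
$\varphi\in L^1(G)$, the function $\varphi*\mu$ lies in the $L^1$-kernel of
$\K(f)$ but not in that of $\K(g)$. This proves \eqref{eq:det}.

If $\fg=\fa_0\ltimes\fn$ with $\fa_0$ abelian and acting semisimply, then the
hypothesis holds for every $f$ with $\fa=\fa_0\cap(\fg_f+\fn)$.
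\end{proof}

\section{A group which is not primitive $\ast$-regular}

Let $\fd=\langle T,X,Y,Z\rangle$ be Boidol's algebra, with
\[[X,Y]=Z,\qquad[T,X]=-X,\qquad[T,Y]=Y .\]
A star denotes the dual basis. The representation $\tau_t=\K(tT^*+Z^*)$ acts on
$L^2(\R)$. The Heisenberg subgroup acts by translations and unimodular
multipliers, and
\[\tau_t(\exp rT)\varphi(\xi)=e^{irt}e^{r/2}\varphi(e^r\xi).\]

\begin{lem}\label{lem:hol}
Let $\varphi,\psi\in C_c(\R)$. Then
$|\langle\tau_0(\exp(rT)y)\varphi,\psi\rangle|\le Ce^{-|r|/2}$ uniformly for $y$
in the Heisenberg subgroup. Hence for $b\in L^1(\exp\fd)$ the function
$t\mapsto\langle\tau_t(b)\varphi,\psi\rangle$ extends to a bounded holomorphic
function on $|\operatorname{Im}t|<\frac12$.
\end{lem}

\begin{proof}
The coefficient is at most
$e^{r/2}\sup_x\int|\varphi(e^r\xi-x)\psi(\xi)|\,d\xi$. This is bounded both by
$e^{r/2}\|\varphi\|_\infty\|\psi\|_1$ and by
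$e^{-r/2}\|\varphi\|_1\|\psi\|_\infty$.
\end{proof}

It therefore suffices to find an orbit whose closure contains exactly a
half-line of the $\tau_t$.

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Let $\fg=\langle B,E,U,V,T,X,Y,Z\rangle$. Its non-zero brackets are those of
$\fd$ and
\begin{equation}\label{eq:br}
[E,T]=U,\quad[E,U]=V,\quad[B,E]=E,\quad[B,U]=U,\quad[B,V]=2V .
\end{equation}
Thus $B$ and $T$ act as commuting derivations with real eigenvalues on the sum
of the Heisenberg algebras $\langle E,U,V\rangle$ and $\langle X,Y,Z\rangle$.
The quotient of $\fg$ by the ideal $\langle B,E,U,V\rangle$ is $\fd$. Put
\[f=V^*+Z^*,\qquad g_t=tT^*+Z^* .\]
Then $\K(g_t)$ is $\tau_t$ composed with the quotient map.

The functional $\exp(sB)\exp(xE)\cdot f$ vanishes on $B,E,X,Y$ and has the
values
\[T\mapsto x^2/2,\qquad U\mapsto-xe^{-s},\qquad V\mapsto e^{-2s},\qquad
Z\mapsto1 .\]
Letting $s\to\infty$, we see that $g_t\in\overline{G\cdot f}$ for all $t\ge0$.

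On the other hand, the brackets show that $Z$ is invariant, that $V$ is
semi-invariant, and that the rational function $T-XY/Z-U^2/(2V)$ on $\fg^*$ is
invariant. So every $h\in G\cdot f$ satisfies $h(Z)=1$, $h(V)>0$ and
\[h(T)-h(X)h(Y)=\frac{h(U)^2}{2h(V)}\ge0 .\]
Hence $g_{-1}\notin\overline{G\cdot f}$, and by (K1)
$\ker_{C^*(G)}\K(f)\not\subset\ker_{C^*(G)}\K(g_{-1})$.

Now let $a\in\ker_{L^1(G)}\K(f)$, and let $b$ be its image in $L^1(\exp\fd)$. By
(K1) we have $\tau_t(b)=0$ for $t\ge0$. By Lemma~\ref{lem:hol} this holds for
all real $t$. Thus $\ker_{L^1(G)}\K(f)\subset\ker_{L^1(G)}\K(g_{-1})$, and
\eqref{eq:det} fails.
\end{proof}

\section{A closed orbit whose kernel is not $L^1$-determined}

We modify the preceding example so that the half-line moves off to infinity, but
too slowly for $L^1$-functions to detect it.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Adjoin six basis vectors $B_1,B_2,U_1,V_1,U_2,V_2$ to the algebra
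\eqref{eq:br}, with the further non-zero brackets
\begin{gather*}
[B_i,U_i]=U_i,\qquad[B_i,V_i]=V_i\qquad(i=1,2),\\
[B,U_1]=-V_1,\qquad[B_1,U_2]=-V_2,\qquad[B_2,T]=-Z/16 .
\end{gather*}
The result is a completely solvable algebra $\fg=\fs\ltimes\fh$. Here
$\fs=\langle B,E,B_1,B_2\rangle$, and $\fh=\fd\times\fv$ with
$\fv=\langle U,V,U_1,V_1,U_2,V_2\rangle$ abelian. Put
$f=Z^*+V^*+V_1^*+V_2^*$. The element $\exp(sB)\exp(xE)\exp(s_1B_1+s_2B_2)$ of
$S$ moves $f|\fh$ to $tT^*+Z^*+l$, where, in the above basis of $\fv$,
\begin{equation}\label{eq:orb}
t=\frac{x^2}2+\frac{s_2}{16},\qquad
l=\big(-xe^{-s},\,e^{-2s},\,se^{-s_1},\,e^{-s_1},\,s_1e^{-s_2},\,e^{-s_2}\big).
\end{equation}

The map $S\to\fv^*$ given by $l$ is an immersion, so
$\exp(\fv)\cdot f=f+\fh^\perp$. Hence $G\cdot f$ consists of all $h$ such that
$h(Z)=1$ and $(h(T)-h(X)h(Y),\,h|\fv)$ is one of the pairs \eqref{eq:orb}. If
$(t,l)$ is bounded, then $s_2$, $s_1$, $s$ and $x$ are bounded, in this order.
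Therefore the orbit is closed, and $\ker_{C^*(G)}\K(f)$ is maximal by (K1).

The subalgebra $\langle T,Y,Z\rangle+\fv$ is a Pukanszky polarization at $f$. So
$\pi=\K(f)$ is induced from the representation $\tau_0\otimes\chi_{f|\fv}$ of
$H$, whose $S$-conjugates are the $\tau_t\otimes\chi_l$ with $(t,l)$ as in
\eqref{eq:orb}. We claim:
\begin{quote}
If $b\in L^1(H)$ is annihilated by all these conjugates, then it is annihilated
by $\tau_0\otimes1$.
\end{quote}

This claim implies the theorem. Write $a\in L^1(G)$ as
$\int_S\delta_y*a_y\,dy$ with $a_y\in L^1(H)$. The formula for the operator
kernel shows that $\ind_H^G\tau$ annihilates $a$ if and only if almost every
$a_y$ is annihilated by all $S$-conjugates of $\tau$. So the claim gives
$\ker_{L^1(G)}\pi\subset\ker_{L^1(G)}\rho$ for any irreducible $\rho$ weakly
contained in $\ind_H^G(\tau_0\otimes1)$. Such a $\rho$ is trivial on $\exp\fv$,
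and $\pi$ is not. As $\pi$ is a closed point of $\widehat G$, \eqref{eq:det}
fails.

To prove the claim, fix $\varphi,\psi\in C_c(\R)$. By Lemma~\ref{lem:hol},
\[F(l,t):=\langle(\tau_t\otimes\chi_l)(b)\varphi,\psi\rangle
=\int_{\fv\times\R}\Psi(v,r)\,e^{il(v)+irt}\,dv\,dr\]
with $\int|\Psi|e^{|r|/2}<\infty$. We know that $F$ vanishes on \eqref{eq:orb},
and we must show that $F(0,0)=0$.

For an integer $n\ge1$ put $s_2=16n$, $s_1=e^{8n}$ and $L=e^{s_1/2}$, and let
$0\le s\le L$. Then $t=n+x^2/2$ and $l(v)=-xe^{-s}v_U+l_s(v)$, where $v_U$ is
the $U$-coordinate of $v$. The functional $l_s$ does not depend on $x$, and
$|l_s|\le e^{-2s}+o(1)$ as $n\to\infty$, uniformly in $s$. Define
\[F_n(t)=\frac1L\int_0^L\int_{|v_U|\le e^s}\Psi(v,r)\,e^{il_s(v)+irt}
\,dv\,dr\,ds .\]
These functions are uniformly bounded and continuous on
$|\operatorname{Im}t|\le\frac12$, and holomorphic in the interior. By dominated
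convergence they tend pointwise to $F(0,\cdot)$.

Let $x_0\in[0,1]$ and $0<\varepsilon\le1$. Take a smooth function $\theta\ge0$
supported in $[x_0,x_0+\varepsilon]$, with integral $1$ and
$\|\theta'\|_1\le C/\varepsilon$. Put
\[\Theta_r(y)=\int\theta(x)\,e^{ir(n+x^2/2)}e^{-ixy}\,dx .\]
Then $|\Theta_r(y)-\Theta_r(0)|\le2|y|$, and integration by parts gives
$|\Theta_r(y)|\le C(1+|r|)/(\varepsilon|y|)$. Hence, uniformly in $v_U$ and $n$,
\begin{equation}\label{eq:cz}
\int_\R\big|\Theta_r(e^{-s}v_U)-\Theta_r(0)1_{\{|v_U|\le e^s\}}\big|\,ds
\le C(1+|r|)/\varepsilon .
\end{equation}
Integrate the identity $F(l,t)=0$ against $\theta(x)\,dx\,ds/L$. This gives
\[\frac1L\int_0^L\int\Psi(v,r)\,e^{il_s(v)}\,\Theta_r(e^{-s}v_U)\,dv\,dr\,ds=0 .\]
Together with \eqref{eq:cz} we obtain
\[\Big|\int\theta(x)F_n(n+x^2/2)\,dx\Big|\le\frac C{\varepsilon L}.\]
The $F_n$ are uniformly Lipschitz on $\R$. So the choice $\varepsilon=L^{-1/2}$
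yields $|F_n|\le CL^{-1/2}$ on $[n,n+\frac12]$.

Finally, consider the strip $0<\operatorname{Im}t<\frac12$. For $t_0\in\R$, the
harmonic measure of $[n,n+\frac12]$ at $t_0+i/4$ is at least $c\,e^{-2\pi n}$
with $c=c(t_0)>0$. Since $\log|F_n|$ is subharmonic and $\log L=\frac12e^{8n}$,
\[\log|F_n(t_0+i/4)|\le C-\tfrac c4\,e^{(8-2\pi)n}\longrightarrow-\infty .\]
Thus $F(0,\cdot)$ vanishes on the line $\operatorname{Im}t=\frac14$, and hence
identically. This proves the claim.
\end{proof}

\end{document}
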